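\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oK}{\mathfrak{o}_K}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Salem numbers and hyperbolic lattices]{Salem numbers and arithmetic hyperbolic lattices by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Emery, Ratcliffe and Tschantz described the translation lengths in arithmetic hyperbolic lattices of the simplest type in terms of Salem numbers. We give a short proof of their two main theorems, for all dimensions $n\geq2$ and all fields of definition. A system of linear equations replaces the theory of algebraic groups, and one construction gives both existence statements.
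\end{abstract}

\maketitle

\section{Introduction}

\subsection{Salem numbers and translation lengths}

A real algebraic integer $\lambda>1$ is a \emph{Salem number} if $\lambda^{-1}$ is one of its conjugates and every conjugate other than $\lambda^{\pm1}$ has absolute value $1$. Quadratic Salem numbers are permitted. For a number field $K\subseteq\R$ we put $\deg_K(\lambda)=[K(\lambda):K]$.

Throughout, $H^n$ is hyperbolic space of dimension $n\geq 2$. We write $\ell(\gamma)$ for the translation length of a hyperbolic isometry $\gamma$, and $\Gamma^{(2)}$ for the group generated by the squares in a group $\Gamma$. Arithmetic lattices of the simplest type are defined in \S\,\ref{sec:arith}.

Work of Chinburg, Neumann and Reid links Salem numbers to translation lengths in dimensions $2$ and $3$ (see \cite[\S\,4]{NR}). Emery, Ratcliffe and Tschantz extended the link to every dimension in two theorems, which we prove again here. The first is \cite[Theorem 1.1]{ERT}.

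\begin{theorem}\label{thm:A}
Suppose that $\gamma$ is a hyperbolic element of an arithmetic lattice $\Gamma\subseteq\Isom(H^n)$ of the simplest type over a totally real number field $K$, and that $n$ is even or $\gamma\in\Gamma^{(2)}$. Then $\lambda=e^{\ell(\gamma)}$ is a Salem number, and
\begin{equation}\label{eq:cond}
K\subseteq\Q(\lambda+\lambda^{-1}),\qquad \deg_K(\lambda)\leq n+1.
\end{equation}

In the other direction, whenever a Salem number $\lambda$ and a field $K$ satisfy \eqref{eq:cond}, some arithmetic lattice in $\Isom(H^n)$ of the simplest type over $K$ contains a hyperbolic element of translation length $\log\lambda$.
\end{theorem}

\subsection{Square-rootable Salem numbers}

Consider a Salem number $\lambda$, with minimal polynomial $p(x)$ over a field $K\subseteq\Q(\lambda+\lambda^{-1})$. Following \cite{ERT}, call $\lambda$ \emph{square-rootable over $K$} if
$$p(x^2)=q(x)q(-x)$$
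for a monic palindromic polynomial $q(x)$ with the following property: for some totally positive $\alpha\in K$, the coefficient of $x^j$ in $q(x)$ lies in $K$ when $j$ is even and in $\sqrt{\alpha}\,K$ when $j$ is odd. The second theorem is \cite[Theorem 1.6]{ERT}.

\begin{theorem}\label{thm:B}
Let $n\geq3$ be odd. If $\gamma$ is a hyperbolic element of an arithmetic lattice $\Gamma\subseteq\Isom(H^n)$ of the simplest type over a totally real number field $K$, then $e^{2\ell(\gamma)}$ is a Salem number and is square-rootable over $K$.

In the other direction, whenever a Salem number $\lambda$ and a field $K$ satisfy \eqref{eq:cond} and $\lambda$ is square-rootable over $K$, some arithmetic lattice in $\Isom(H^n)$ of the simplest type over $K$ contains a hyperbolic element of translation length $\frac12\log\lambda$.
\end{theorem}

The proofs in \cite{ERT} also assume $n\geq2$. On $H^1$ the first halves fail, since a lattice of translations can be enlarged by any root of its generator.

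\subsection{Earlier work and the present proof}

The first halves rest on the fact that each element of $\Gamma$ is a real multiple of a matrix over $K$. This is a case of Borel's description of commensurators \cite{Bo}. In \cite[\S\,4]{ERT} it is obtained from a result of Borel and Prasad on adjoint groups, together with Weil restriction, Galois cohomology and Zariski density. Even $n$, odd $n$ and orientation reversing elements are treated separately there. The later papers \cite{CM,CMRT} quote the result from \cite{ERT}.

Here the matrix over $K$ is found by solving linear equations, in the spirit of the Skolem--Noether argument for the invariant trace field \cite[\S\,3.3]{MR}. The solution is unique up to a scalar, which we prove using reflections rather than the Borel density theorem. The passage from there to Salem numbers uses the definiteness of the conjugate forms, as in \cite{ERT}. The polynomial $q(x)$ of Theorem \ref{thm:B} is then a characteristic polynomial, and the cases that \cite[\S\,7]{ERT} distinguishes according to the degree of $\lambda^{1/2}$ do not arise.

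For the second halves, \cite{ERT} gives two constructions with Vandermonde matrices, one of which also needs a Galois computation in the splitting field of $p(x^2)$. Chu and Murillo \cite{CM} strengthen the second half of Theorem \ref{thm:A} to infinitely many commensurability classes, using a Hasse principle of Bayer-Fluckiger and class field theory. We use the form $\Tr(u\bar u)$ on $\Q(\lambda)$. It is twice the form in \cite{ERT}, and such forms are a standard way to produce isometries \cite{Mi,GM}. The additional observation is that square-rootability places $\sqrt{\alpha\lambda}$ in $\Q(\lambda)$, with relative norm $\alpha$. Both required isometries are therefore rescaled multiplications in one field. The $2\times2$ block that raises the dimension is taken from \cite{ERT}, and our last step, which enlarges a finite index subgroup, streamlines theirs.

Apart from elementary facts about number fields and the hyperboloid model, we quote only that the integral orthogonal group of an admissible form is a lattice. This is needed only to call the groups we construct lattices.

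\subsection{Outline}

Notation is fixed in \S\,\ref{sec:back}, and \S\,\ref{sec:lin} contains three lemmas of linear algebra. The two halves of Theorem \ref{thm:A} are proved in \S\,\ref{sec:direct} and \S\,\ref{sec:converse}. Theorem \ref{thm:B} is proved in \S\,\ref{sec:sqrt}.

\section{Background and notation}\label{sec:back}

A matrix or polynomial is \emph{over} a ring if its coefficients lie in that ring. A superscript $\sigma$ means that the field embedding $\sigma$ is applied to the coefficients. The ring of integers of $K$ is $\oK$.

\subsection{Salem numbers and their minimal polynomials}

For a Salem number $\lambda$, let $u\mapsto\bar u$ be the automorphism of $\Q(\lambda)$ that sends $\lambda$ to $\lambda^{-1}$. Its fixed field is $\Q(\lambda+\lambda^{-1})$.

\begin{lemma}\label{lem:roots}
Let $p(x)$ be the minimal polynomial of a Salem number $\lambda$ over a field $K\subseteq\Q(\lambda+\lambda^{-1})$. Then $K$ is totally real and $p(x)$ is over $\oK$. The roots of $p(x)$ are $\lambda$, $\lambda^{-1}$ and pairs of nonreal conjugate numbers on the unit circle, so its degree is even. For every nonidentity embedding $\sigma$ of $K$, all roots of $p^\sigma(x)$ lie on the unit circle.
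\end{lemma}

\begin{proof}
The number $\rho+\rho^{-1}$ is real for every conjugate $\rho$ of $\lambda$, so $K$ is totally real. The roots of $p^\sigma(x)$ are the images of $\lambda$ under the embeddings of $\Q(\lambda)$ that extend $\sigma$. In particular they are algebraic integers. The two embeddings $\lambda\mapsto\lambda^{\pm1}$ are the identity on $K$. Every other embedding sends $\lambda$ to a point of the unit circle, which is not $\pm1$ because $\lambda$ is irrational.
\end{proof}

\subsection{The hyperboloid model}\label{sec:model}

Let $f(x)=x^tAx$ be a real quadratic form of signature $(n,1)$, and put $\langle x,y\rangle=x^tAy$. As $n\geq2$, the set of nonzero vectors with $f(x)=0$ has two connected components, $C$ and $-C$. The set $C$ spans $\R^{n+1}$, and $\langle u,v\rangle<0$ for nonproportional $u,v\in C$. For a ring $R\subseteq\R$, let $\Or'(f,R)$ be the group of matrices in $\mathrm{GL}(n+1,R)$ that preserve $f$ and $C$. We take for $H^n$ a sheet of the hyperboloid $f(x)=-1$, so that $\Isom(H^n)=\Or'(f,\R)$.

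An isometry $\gamma$ is \emph{hyperbolic} if it translates some geodesic along itself by a distance $\ell(\gamma)>0$. The plane containing that geodesic is spanned by two eigenvectors in $C$, with eigenvalues $e^{\pm\ell(\gamma)}$. Since $f$ is positive definite on the orthogonal complement, the other $n-1$ eigenvalues have absolute value $1$.

Conversely, suppose that a real matrix $\gamma$ preserves $f$ and has a real eigenvalue $\mu>1$. Then $\mu^{-1}$ is also an eigenvalue, since $\gamma^{-1}=A^{-1}\gamma^tA$. The form $f$ vanishes on the two eigenvectors, so they can be chosen in $C$. Thus $\gamma$ lies in $\Or'(f,\R)$ and is hyperbolic, with $e^{\ell(\gamma)}=\mu$.

\subsection{Arithmetic lattices of the simplest type}\label{sec:arith}

Let $K\subseteq\R$ be a totally real number field. A form $f$ over $K$ is \emph{admissible} if it has signature $(n,1)$ and $f^\sigma$ is positive definite for every nonidentity embedding $\sigma$ of $K$. For such a form, the group
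$$\Delta=\Or'(f,\oK)$$
is discrete and of finite covolume in $\Or'(f,\R)$ \cite{BH}. An \emph{arithmetic lattice of the simplest type over $K$} is a subgroup $\Gamma$ of $\Isom(H^n)=\Or'(f,\R)$, for some admissible $f$ over $K$, that is commensurable to $\Delta$. This means that $\Gamma\cap\Delta$ has finite index in both $\Gamma$ and $\Delta$.

\section{Linear algebra lemmas}\label{sec:lin}

In this section $f$ is admissible over $K$ and $\Delta=\Or'(f,\oK)$.

\begin{lemma}\label{lem:cong}
Let $g\in\Or'(f,\R)$. If a nonzero real multiple $B$ of $g$ is over $K$, then $\Delta\cap g^{-1}\Delta g$ has finite index in $\Delta$.
\end{lemma}

\begin{proof}
Choose an integer $d>0$ such that $dB$ and $dB^{-1}$ are over $\oK$. The elements $h\in\Delta$ of the form $I+d^2Y$, with $Y$ over $\oK$, form a subgroup of finite index. For such $h$, the isometry
$$ghg^{-1}=I+(dB)Y(dB^{-1})$$
is over $\oK$ and has determinant $\pm1$. Hence it lies in $\Delta$.
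\end{proof}

\begin{lemma}\label{lem:scalar}
Let $\Lambda$ be a subgroup of finite index in $\Delta$ that contains a hyperbolic element $\delta$. Then a real matrix $T$ that commutes with every element of $\Lambda$ is scalar.
\end{lemma}

\begin{proof}
Let $v\in C$ be an eigenvector of $\delta$ for $e^{\ell(\delta)}$, and let $X\subseteq\R^{n+1}$ be the union of the real eigenspaces of $T$, a closed set. For $w$ with $f(w)>0$, consider the reflection
$$r_w(x)=x-2\langle x,w\rangle w/f(w),$$
which belongs to $\Or'(f,\R)$. If $w\in K^{n+1}$, then $r_w$ is over $K$. By Lemma \ref{lem:cong}, some positive power of $r_w\delta r_w^{-1}$ lies in $\Delta$, and a further power lies in $\Lambda$. This power has a one-dimensional eigenspace spanned by $r_w(v)$, which $T$ must preserve. Thus $r_w(v)\in X$. By continuity, the same holds for all real $w$ with $f(w)>0$.

If $u\in C$ is not proportional to $v$, then $w=v-u$ satisfies $f(w)=-2\langle u,v\rangle>0$ and $r_w(v)=u$. Hence $C\subseteq X$. The eigenspaces of $T$ divide the connected set $C$ into finitely many disjoint closed subsets, so one of them contains $C$. That eigenspace is $\R^{n+1}$.
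\end{proof}

\begin{lemma}\label{lem:rational}
Let $\Gamma\subseteq\Or'(f,\R)$ be commensurable to $\Delta$ and contain a hyperbolic element. For each $\gamma\in\Gamma$ there is a totally positive $\alpha\in K$ such that $\sqrt\alpha\,\gamma$ is over $K$. If $n$ is even or $\gamma\in\Gamma^{(2)}$, then $\gamma$ itself is over $K$.
\end{lemma}

\begin{proof}
The group $\Lambda=(\Gamma\cap\Delta)\cap\gamma^{-1}(\Gamma\cap\Delta)\gamma$ has finite index in $\Gamma$. So it contains a hyperbolic element and has finite index in $\Delta$. The conditions
$$Bh=(\gamma h\gamma^{-1})B\qquad(h\in\Lambda)$$
are homogeneous linear equations over $K$ in the entries of a matrix $B$. They have the nonzero real solution $\gamma$, and therefore a nonzero solution $B$ over $K$. Then $\gamma^{-1}B$ commutes with $\Lambda$, so $B=c\gamma$ with $c\in\R^\times$ by Lemma \ref{lem:scalar}. We may take $c>0$.

Put $\alpha=c^2>0$. From $B^tAB=\alpha A$ we get $\alpha\in K$. Applying a nonidentity embedding $\sigma$ to this equation gives $\sigma(\alpha)>0$, because $A^\sigma$ is positive definite. This proves the first claim.

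If $n$ is even, then $\det B=\pm c\,\alpha^{n/2}$ shows that $c\in K$, so $\gamma$ is over $K$. For any $n$, the square $\gamma^2=B^2/\alpha$ is over $K$. As $\gamma$ was arbitrary, every element of $\Gamma^{(2)}$ is over $K$.
\end{proof}

\section{From translation lengths to Salem numbers}\label{sec:direct}

The following theorem, combined with Lemma \ref{lem:rational}, gives the first half of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:direct}
Let $f$ be admissible over $K$, and let $\Gamma\subseteq\Or'(f,\R)$ be commensurable to $\Or'(f,\oK)$. If $\gamma\in\Gamma$ is hyperbolic and over $K$, then $\lambda=e^{\ell(\gamma)}$ is a Salem number and \eqref{eq:cond} holds.
\end{theorem}

\begin{proof}
As an eigenvalue of $\gamma$, the number $\lambda$ has degree at most $n+1$ over $K$. Some positive power of $\gamma$ is over $\oK$, so $\lambda$ and $\lambda^{-1}$ are algebraic integers.

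Let $\sigma:K(\lambda)\to\C$ be an embedding. Then $\sigma(\lambda)$ is an eigenvalue of the real matrix $\gamma^\sigma$. If $\sigma$ is not the identity on $K$, then $\gamma^\sigma$ preserves the definite form $f^\sigma$, so $|\sigma(\lambda)|=1$. Otherwise $\gamma^\sigma=\gamma$, and either $\sigma(\lambda)=\lambda^{\pm1}$ or $|\sigma(\lambda)|=1$. Thus all conjugates of $\lambda$ other than $\lambda^{\pm1}$ lie on the unit circle. Since $\lambda$ is a unit, the product of its conjugates is $\pm1$, and so $\lambda^{-1}$ is among them. Hence $\lambda$ is a Salem number.

Finally, if $\sigma$ fixes $\lambda+\lambda^{-1}$, then $\sigma(\lambda)=\lambda^{\pm1}$ is off the unit circle, so $\sigma$ is the identity on $K$. By Galois theory, $K\subseteq\Q(\lambda+\lambda^{-1})$.
\end{proof}

\section{From Salem numbers to translation lengths}\label{sec:converse}

The case $\mu=\lambda$, $\alpha=1$ of the next theorem is the second half of Theorem \ref{thm:A}. The case $\mu=\lambda^{1/2}$ will be used in \S\,\ref{sec:sqrt}.

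\begin{theorem}\label{thm:construct}
Let $\lambda$ be a Salem number and $K$ a field satisfying \eqref{eq:cond}, and let $\mu$ be $\lambda$ or $\lambda^{1/2}$. Suppose that $\alpha\in K$ is totally positive, and that $\beta=\sqrt\alpha\,\mu$ satisfies
$$\beta\in\Q(\lambda),\qquad\beta\bar\beta=\alpha.$$
If $\alpha\neq1$, suppose also that $n$ is odd. Then some arithmetic lattice $\Gamma\subseteq\Isom(H^n)$ of the simplest type over $K$ contains a hyperbolic element $\gamma$ with $e^{\ell(\gamma)}=\mu$.
\end{theorem}

\begin{proof}
Let $p(x)$ be the minimal polynomial of $\lambda$ over $K$, and let $m$ be its degree. We identify $\Q(\lambda)=K(\lambda)$ with $K^m$ by means of the basis $1,\lambda,\dots,\lambda^{m-1}$.

\smallskip
\emph{The form.} Put $f_0(u)=\Tr_{\Q(\lambda)/K}(u\bar u)$. This is the quadratic form over $K$ with matrix $(\Tr\,\lambda^{i-j})$. Regard vectors in $\R^m$ as real polynomials $u(x)$ of degree less than $m$. For every embedding $\sigma$ of $K$ we then have
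$$f_0^\sigma(u)=\sum_{p^\sigma(\rho)=0}u(\rho)\,u(\rho^{-1}).$$
The $m$ roots $\rho$ are distinct, so a nonzero $u$ cannot vanish at all of them. We now apply Lemma \ref{lem:roots}. If $\sigma$ is not the identity, the sum is $\sum|u(\rho)|^2$, so $f_0^\sigma$ is positive definite. For the identity it is
$$f_0(u)=2\,u(\lambda)\,u(\lambda^{-1})+2\sum_{p(\rho)=0,\ \mathrm{Im}\,\rho>0}|u(\rho)|^2.$$
The values $u(\lambda)$, $u(\lambda^{-1})$ and the real and imaginary parts of these $u(\rho)$ are $m$ independent linear forms in $u$. Hence $f_0$ has signature $(m-1,1)$.

\smallskip
\emph{The isometry.} Let $B$ be the matrix over $K$ of multiplication by $\beta$, and put $\gamma_0=B/\sqrt\alpha$. Since $\beta\bar\beta=\alpha\in K$, we have $f_0(\beta u)=\alpha f_0(u)$, so $\gamma_0$ preserves $f_0$. The number $\beta$ is an eigenvalue of $B$, so $\mu$ is an eigenvalue of $\gamma_0$. The matrix $\gamma_0^2$ represents multiplication by $\lambda$ or $\lambda^2$. It is over $\oK$ because $p(x)$ is.

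We enlarge $(f_0,\gamma_0)$ to a pair $(f,\gamma)$ in $n+1$ variables by orthogonal sums. If $\alpha=1$, add $n+1-m$ copies of the form $y^2$, each with the identity map. Otherwise $n+1-m$ is even, and we add $(n+1-m)/2$ copies of the form $y^2+\alpha z^2$, each with the isometry
$$\frac1{\sqrt\alpha}\begin{pmatrix}0&-\alpha\\1&0\end{pmatrix},$$
whose square is $-I$. In both cases $f$ is admissible, $\sqrt\alpha\,\gamma$ is over $K$, and $\gamma^2$ is over $\oK$. By \S\,\ref{sec:model}, $\gamma$ is a hyperbolic element of $\Or'(f,\R)$ with $e^{\ell(\gamma)}=\mu$.

\smallskip
\emph{The lattice.} Let $\Delta=\Or'(f,\oK)$. By Lemma \ref{lem:cong}, $\Lambda=\Delta\cap\gamma^{-1}\Delta\gamma$ has finite index in $\Delta$. Since $\gamma^2\in\Delta$, conjugation by $\gamma$ interchanges $\Delta$ and $\gamma^{-1}\Delta\gamma$. So $\gamma$ normalizes $\Lambda$, and $\gamma^2\in\Lambda$. Therefore $\Gamma=\Lambda\cup\gamma\Lambda$ is a group. It contains $\gamma$ and is commensurable to $\Delta$.
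\end{proof}

\section{Square-rootable Salem numbers}\label{sec:sqrt}

\begin{proof}[Proof of the first half of Theorem \ref{thm:B}]
Put $\mu=e^{\ell(\gamma)}$ and $\lambda=\mu^2$. By Lemma \ref{lem:rational}, $\sqrt\alpha\,\gamma$ is over $K$ for some totally positive $\alpha\in K$. Theorem \ref{thm:direct}, applied to $\gamma^2$, shows that $\lambda$ is a Salem number with $K\subseteq\Q(\lambda+\lambda^{-1})$. Let $p(x)$ be its minimal polynomial over $K$, of even degree $m$.

As $\lambda$ is a simple eigenvalue of $\gamma^2$, the irreducible polynomial $p(x)$ divides the characteristic polynomial of $\gamma^2$ exactly once. So $\gamma^2$ acts on $U=\ker p(\gamma^2)$ with characteristic polynomial $p(x)$. The subspace $U$ is invariant under $\gamma$ and has a basis in $K^{n+1}$. Define the monic real polynomial
$$q(x)=\det(xI-\gamma|_U).$$
Since $m$ is even, $q(x)q(-x)=\det(x^2I-\gamma^2|_U)=p(x^2)$.

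The characteristic polynomial of $\sqrt\alpha\,\gamma|_U$ is over $K$. Its coefficient of $x^j$ is $(\sqrt\alpha)^{m-j}$ times that of $q(x)$. So the latter lies in $K$ for even $j$, and in $\sqrt\alpha\,K$ for odd $j$.

The roots of $q(x)$ are eigenvalues of $\gamma$, and their squares run once through the roots of $p(x)$. By \S\,\ref{sec:model} and Lemma \ref{lem:roots}, they are $\mu$, $\mu^{-1}$ and nonreal numbers on the unit circle. The nonreal ones occur in conjugate pairs, as $q(x)$ is real. Thus $q(x)$ is a product of factors $x^2-tx+1$, and so it is palindromic.
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{thm:B}]
Let $q(x)$ and $\alpha$ be as in the definition of square-rootability, and put $\mu=\lambda^{1/2}$. The degree of $q(x)$ is the even number $m=\deg_K(\lambda)$, so $q(-x)$ satisfies the same conditions as $q(x)$. We may therefore assume that $q(\mu)=0$. Then $q(\mu^{-1})=0$ as well, because $q(x)$ is palindromic. Write
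$$q(x)=a(x^2)+\sqrt\alpha\,x\,b(x^2),\qquad a,b\in K[x].$$
The polynomial $a$ is monic of degree $m/2<m$, so it vanishes at neither $\lambda$ nor its conjugate $\lambda^{-1}$ over $K$. The equations $q(\mu^{\pm1})=0$ now show that $b(\lambda^{\pm1})\neq0$ and
$$\sqrt\alpha\,\mu=-\frac{a(\lambda)}{b(\lambda)},\qquad
\sqrt\alpha\,\mu^{-1}=-\frac{a(\lambda^{-1})}{b(\lambda^{-1})}.$$
Thus $\beta=\sqrt\alpha\,\mu$ lies in $\Q(\lambda)$, and $\bar\beta=\sqrt\alpha\,\mu^{-1}$. Hence $\beta\bar\beta=\alpha$, and Theorem \ref{thm:construct} provides the required lattice and hyperbolic element.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo}
A. Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966), 78--89.

\bibitem{BH}
A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

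\bibitem{CM}
M. Chu and P. G. P. Murillo, \emph{Salem numbers and commensurability classes of arithmetic hyperbolic manifolds}, arXiv:2506.20552.

\bibitem{CMRT}
M. Chu, P. G. P. Murillo, O. Romero and L. Thompson, \emph{Counting Salem numbers arising from arithmetic hyperbolic orbifolds}, arXiv:2508.08003.

\bibitem{ERT}
V. Emery, J. G. Ratcliffe and S. T. Tschantz, \emph{Salem numbers and arithmetic hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{372} (2019), 329--355; arXiv:1506.03727.

\bibitem{GM}
B. H. Gross and C. T. McMullen, \emph{Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra \textbf{257} (2002), 265--290.

\bibitem{MR}
C. Maclachlan and A. W. Reid, \emph{The Arithmetic of Hyperbolic 3-Manifolds}, Graduate Texts in Mathematics 219, Springer, New York, 2003.

\bibitem{Mi}
J. Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8} (1969), 83--97.

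\bibitem{NR}
W. D. Neumann and A. W. Reid, \emph{Arithmetic of hyperbolic manifolds}, in: Topology '90, de Gruyter, Berlin, 1992, 273--310.

\end{thebibliography}

\end{document}
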